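# Detecting violations of the cosmic censorship conjecture and the no-hair theorem with arbitrarily oriented spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wade *et al.* [Phys. Rev. D 88, 083002 (2013)] used Fisher matrices to estimate the smallest violation of the Kerr bound $\chi\le1$, and the smallest tidal deformability, detectable in a compact binary inspiral. That study and its successors assume aligned spins. We treat two freely precessing spins and all comparable mass ratios, including equal masses, without linearizing the waveform. With the phasing of Wade *et al.* and a Newtonian amplitude, some binaries with $\chi=\sqrt{13/6}\approx1.47$ have exactly the signal of a Kerr binary. This constant is sharp when both polarizations are measured. The 1.0 pN spin term in the amplitude removes every such degeneracy. With it, one detector determines the masses, both spin vectors and the tidal deformability, globally and up to discrete symmetries, for orbits that do not start face-on or edge-on. Both detection thresholds are then of order $1/\rho$ at signal-to-noise ratio $\rho$. For a long inspiral at orbital velocity $v$, observed in both polarizations, the worst-case spin threshold is of order $1/(\rho v^2)$ with the same phasing. The spin threshold still falls as a power of $\rho$ when the bodies have unknown non-Kerr multipole moments.

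## I. MOTIVATION

A Kerr black hole has dimensionless spin $\chi\le1$ and vanishing static tidal deformability. An inspiral signal that contradicts either property would be an apparent violation of cosmic censorship or of the no-hair theorem.

Such a claim requires that no lawful binary fit the data. An error ellipse computed with aligned-spin templates cannot show this. It examines only a neighborhood of one point, and it omits binaries with tilted spins. We will see that the omission matters: black holes with spin 0.7 can make an aligned-spin analysis report a violation with arbitrarily high confidence.

We therefore compare each binary with all others in the full precessing parameter space. Our method uses analyticity to carry the comparison back to an early stage of the inspiral, where the waveform can be inverted order by order.

Section II reviews earlier work, and Sec. III gives the waveform. Section IV defines detectability, and Sec. V describes the parameter space. We prove the results in Sec. VI, discuss their scope in Sec. VII, and summarize them in Sec. VIII. We set $G=c=1$.

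## II. BACKGROUND

Van Den Broeck and Sengupta [2] proposed testing the Kerr bound with amplitude-corrected post-Newtonian (pN) waveforms. They and Nielsen [3] noted singularities of the Fisher matrix at equal masses.

Wade *et al.* [1] added spin terms to the amplitude. At a signal-to-noise ratio (SNR) of 10 they found $1\sigma$ thresholds of $\chi_1=\chi_2=1.16$ for a $(10,11)\,M_\odot$ binary and $\chi_2=4.50$ for a $(1.4,10)\,M_\odot$ binary. A separate nonspinning calculation gave the tidal threshold $\tilde\Lambda=7.61$. They assumed Kerr quadrupole moments, avoided equal masses, and left precession open.

Uchikata and Narikawa [4] carried out a Bayesian study and found that a superspinning secondary is hard to identify. Sruthy *et al.* [5] gave forecasts for light binaries and third-generation detectors. Both use aligned spins. Piovano, Maselli and Pani [6] stressed the model dependence of comparable-mass tests and turned to extreme mass ratios. Tests of the spin-induced multipole moments are developed in Ref. [7].

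Several physical ideas used here are known. At equal masses the orbital plane responds only to the total spin [8]. Opposite in-plane spins, the "superkick" configuration, leave the plane fixed [9]. Asymmetric emission carries information about in-plane spins [10]. To our knowledge, the sharp size of the resulting blind spot and the global inversion theorems below are new.

## III. PRECESSING COMPACT BINARY WAVEFORM

Let $M=m_1+m_2$, $X_i=m_i/M$, $\delta=X_1-X_2$ and $\eta=X_1X_2$. The orthonormal triad $(\mathbf n,\boldsymbol\lambda,\boldsymbol\ell)$ has $\mathbf n$ along the separation and $\boldsymbol\ell$ normal to the orbit. The orbital angular frequency is $\Omega=v^3/M$. For the spins we use

$$
\mathbf a_i=X_i\boldsymbol\chi_i,\qquad b_i=\mathbf a_i\cdot\boldsymbol\ell,\qquad \mathbf a_\pm=\mathbf a_1\pm\mathbf a_2,\qquad b_\pm=b_1\pm b_2 .
$$

The orbit-averaged precession equations [8, 11, 12] are

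$$
M\dot{\mathbf a}_1=\Big\{v^5\omega_1\boldsymbol\ell+\tfrac12v^6X_2\big[\mathbf a_2-3(q_1b_1+b_2)\boldsymbol\ell\big]\Big\}\times\mathbf a_1,\qquad \omega_1=\tfrac14X_2(7+\delta), \tag{1}
$$

the same equation with $1\leftrightarrow2$ and $\delta\to-\delta$, and

$$
\dot{\boldsymbol\ell}=-\frac v\eta\,(X_1\dot{\mathbf a}_1+X_2\dot{\mathbf a}_2),\qquad \dot{\mathbf n}=\Omega\boldsymbol\lambda-(\dot{\boldsymbol\ell}\cdot\mathbf n)\boldsymbol\ell . \tag{2}
$$

The magnitudes $|\boldsymbol\chi_i|$ are conserved, and $\omega_1-\omega_2=-3\delta/2$. Until Sec. VI C we give the quadrupole parameters their Kerr values $q_i=1$. Then $b_+$ is also conserved [12].

The orbit shrinks according to

$$
M\dot v=\frac{32\eta v^9}{5T},\qquad T=1+t_2v^2+(\beta-4\pi)v^3+(t_4-\sigma)v^4+\big(t_5+\tfrac9{40}\gamma\big)v^5+T_6-156\tilde\Lambda v^{10}. \tag{3}
$$

Here $t_2=\frac{743}{336}+\frac{11}4\eta$, the coefficients $t_4$ and $t_5$ depend only on $\eta$, and $\tilde\Lambda$ is normalized as in Ref. [1]. In our variables, the spin coefficients of Ref. [1] are

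$$
\begin{aligned}
\beta&=\tfrac{113}{12}(X_1b_1+X_2b_2)+\tfrac{25}4(X_2b_1+X_1b_2)=\tfrac{47}6b_++\tfrac{19}{12}\delta\, b_-,\\
\sigma&=\tfrac52(3b_+^2-\mathbf a_+^2)+\tfrac1{96}(7\mathbf a_-^2-b_-^2)+\tfrac52\textstyle\sum_i(q_i-1)(3b_i^2-\mathbf a_i^2),\\
\gamma&=\big(\tfrac{732985}{2268}+\tfrac{140}9\eta\big)(X_1b_1+X_2b_2)+\big(\tfrac{13915}{84}-\tfrac{10}3\eta\big)(X_2b_1+X_1b_2).
\end{aligned}\tag{4}
$$

We consider two choices of $T_6$.

- The *reference phasing* is that of Ref. [1]. Here $T_6$ contains the 3.0 pN and 3.5 pN nonspinning terms and the spin-orbit terms, which are linear in $b_1$ and $b_2$.
- A *general phasing* allows $T_6$ to be $v^6$ times any polynomial in $v$, $\ln v$, $\delta$ and the scalar products of $\mathbf a_1,\mathbf a_2,\boldsymbol\ell$ that is symmetric in the two bodies.

Put the line of sight along the $z$ axis and write the triad as the rotation $R_z(\psi)R_y(\iota)R_z(\Phi)$. With $c=\cos\iota$ and $s=\sin\iota$, Eq. (2) gives $\dot\Phi=\Omega-c\dot\psi$. The strain $h=h_+-ih_\times$ is a finite sum of harmonics $h_k\propto e^{-ik\Phi}$. At distance $D$ the leading ones are

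$$
h_{\pm2}=-A\big[(1\pm c)^2+O(v^2)\big]e^{-2i(\psi\pm\Phi)},\qquad A=\eta Mv^2/D. \tag{5}
$$

The Newtonian amplitude keeps only these harmonics, without the $O(v^2)$ terms.

A single detector measures $\mathrm{Re}\,h=\sum_kg_k$, where $g_k=\frac12(h_k+\bar h_{-k})$. Its antenna pattern is absorbed into $D$ and $\psi$. If the amplitude is kept through at least 1.0 pN order, including spin, then [11, 13]

$$
\begin{aligned}
g_1&=A\big[\delta\, vf(\iota,\psi)+v^2\mathcal L\mathbf a_-+O(v^3)\big]e^{-i\Phi}, & g_2&=-A\big[P+O(v^2)\big]e^{-2i\Phi},\\
g_3&=A\big[c_3\,\delta\, vsP+O(v^3)\big]e^{-3i\Phi}, & g_4&=A\big[c_4(1-3\eta)v^2s^2P+O(v^4)\big]e^{-4i\Phi}.
\end{aligned}\tag{6}
$$

Here $P=(1+c^2)\cos2\psi-2ic\sin2\psi$, the function $f$ is smooth, and the constants obey $|c_3|=9/8$ and $|c_4|=4/3$. We call any such amplitude *spin-corrected*.

The real-linear map $\mathcal L$ comes from the term $h^{ij}\propto n^{(i}(\mathbf a_-\times\hat{\mathbf z})^{j)}$. This contributes a multiple of $n_xa_{-y}+n_ya_{-x}$ to $h_+$. The contribution vanishes around the whole orbit only if $(a_{-y},a_{-x},0)$ is parallel to $\boldsymbol\ell$. Thus, for $c\neq0$, the kernel of $\mathcal L$ is exactly the line of sight.

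We write $O(v^j)$ for $v^j$ times a bounded Lipschitz function of $M,\delta,v,\iota,\psi,\mathbf a_i$ and $v^7\tilde\Lambda$. Away from $s=0$,

$$
\dot{\mathbf a}_i=O(v^5),\qquad \dot\iota,\dot\psi=O(v^6),\qquad \dot v/v=O(v^8).
$$

The remainders in Eqs. (5) and (6) are smooth, so a time derivative raises their order by five.

Two operations leave the signal unchanged. One rotates the binary by $\pi$ about the line of sight. The other exchanges the bodies and sends $\Phi\to\Phi+\pi$. A single detector is also insensitive to reflection in the $xz$ plane, which reverses the sign of $c$. None of these changes $\chi_{\max}=\max_i|\boldsymbol\chi_i|$.

## IV. PARAMETER ESTIMATION

### A. Detectability criterion

Let $H(\theta)$ be the observed signal, either $h$ or $\mathrm{Re}\,h$, restricted to a time window $I_0$. The noise is stationary and Gaussian. Its spectrum is arbitrary, provided it is bounded below by a positive constant and is finite on some band. The usual noise-weighted norm $\|\cdot\|$ is then positive definite on windowed signals, and it is bounded by a multiple of the $L^2(I_0)$ norm.

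The parameters $\theta$ range over a compact set $\Theta$. The data are $d=\rho H(\theta)+\text{noise}$, with $\|H\|$ of order one, so that $\rho$ is the SNR up to a bounded factor. Let $\mathcal K\subset\Theta$ be the set where $\chi_{\max}\le1$, and define

$$
\chi_*(\rho)=\sup\big\{\chi_{\max}(\theta):\ \rho\|H(\theta)-H(\theta')\|\le1\ \text{for some }\theta'\in\mathcal K\big\}. \tag{7}
$$

Every binary with $\chi_{\max}>\chi_*$ is more than $1\sigma$ from all binaries that obey the Kerr bound. This is the global, worst-case form of the error-ellipse criterion of Ref. [1]. We define $\tilde\Lambda_*$ in the same way, using $|\tilde\Lambda(\theta)|$ and the set $\tilde\Lambda(\theta')=0$.

Below, $\Delta$ denotes the difference between two binaries and $C$ is a constant that may change from line to line. The symbol $\asymp$ means equality up to constant factors.

### B. Validity at finite SNR

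We need a Bernstein inequality for analytic families. Inequalities of this kind are known [14], and we include the short proof.

**Lemma 1.** *Let $F(t,\theta)$ be real analytic near $I\times\Theta$, where $I\supset I_0$ is a compact interval and $\Theta$ is compact. Then $\|F(\cdot,\theta)\|_{C^1(I)}\le C\|F(\cdot,\theta)\|$ for all $\theta\in\Theta$. The norm on the right may be the noise norm or the $L^2(I_0)$ norm.*

*Proof.* Let $Q_0(\theta)=\|F\|^2$ and let $Q_1(\theta)$ be the squared $W^{2,2}(I)$ norm, which controls the $C^1$ norm. Both are analytic in $\theta$.

If the claim fails, the semianalytic set $\{(\theta,r):Q_0<rQ_1\}$ accumulates at a point $(\theta_0,0)$. The curve selection lemma [15] gives an analytic arc $\theta(x)$ along which $Q_1>0$ and $Q_0/Q_1\to0$ as $x\to0^+$.

On this arc $F=x^jF_j(t)+O(x^{j+1})$, with $F_j$ analytic and not identically zero. It cannot vanish throughout $I_0$. Hence $Q_0/Q_1$ has a positive limit, a contradiction. ∎

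The lemma turns Eq. (7) into a test with exact error control. The normalized differences $\Delta H/\|\Delta H\|$ are bounded in $C^1(I_0)$ and hence precompact. Let $V$ be the span of a finite $\frac12$-net of them, and let $\Pi_V$ be the orthogonal projector onto $V$. Then $\|\Pi_V\Delta H\|\ge\frac12\|\Delta H\|$ for every pair of binaries.

Let $R^2$ be the upper $\alpha$ quantile of the chi-squared distribution with $\dim V$ degrees of freedom. Report a violation when

$$
\min_{\theta'\in\mathcal K}\big\|\Pi_V\big(d-\rho H(\theta')\big)\big\|>R .
$$

The false-alarm probability is at most $\alpha$ at every SNR. A binary with $\chi_{\max}>\chi_*(\rho/4R)$ has projected distance greater than $2R$ from $\mathcal K$, so it is detected with probability at least $1-\alpha$.

Conversely, for two signals at distance at most one, the Neyman–Pearson lemma shows that the two error probabilities of any test sum to more than 0.6.

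## V. PARAMETERS AND PARAMETER-SPACE BOUNDS

### A. Fixed observing window

There are 14 parameters: $M$, $\delta$, $\tilde\Lambda$, $D$, and the values of $v$, the triad and both spins at one time.

We call a binary *admissible* if $T>0$ at all times up to the end of the window, and if the orbit is neither face-on nor edge-on in the limit $t\to-\infty$. This limit exists. Indeed, with $\mathbf S=X_1\mathbf a_1+X_2\mathbf a_2$, Eq. (2) gives

$$
\frac d{dt}\Big(\boldsymbol\ell+\frac v\eta\mathbf S\Big)=\frac{\dot v}\eta\mathbf S ,
$$

so $|\boldsymbol\ell(t)-\boldsymbol\ell(-\infty)|\le Cv$. The convergence is locally uniform, and admissible binaries therefore form an open set. The waveform is analytic in time and in the parameters.

We let $\Theta$ be any compact set of admissible binaries. For lower bounds on $\chi_*$, we assume that the parameter set contains the examples constructed in the proofs.

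### B. Weak-field window

Let $\varepsilon$ be small, and let $J$ be a time interval of length $\varepsilon^{-8}$, which is one radiation-reaction time at $v\asymp\varepsilon$. Define $\Theta_\varepsilon$ by the following bounds, with constants independent of $\varepsilon$:

- $|\boldsymbol\chi_i|$ and $|\tilde\Lambda|$ are bounded above.
- $M$, $\eta$, $v/\varepsilon$, $A$, $s$ and $|c|$ are bounded above and away from zero on $J$.

For $J=[-2\varepsilon^{-8},-\varepsilon^{-8}]$ and small $\varepsilon$, any set $\Theta$ of Sec. V A lies in such a family after an overall rescaling of the strain.

Let $\mu_J$ be the root-mean-square value of $\Delta H$ on $J$. Divide $J$ into cells of length $\asymp\varepsilon^{-5}$, the precession time. Let $\mu(t)$ be the root-mean-square value of $\Delta H$ on the cell containing $t$. The next lemma separates the harmonics without assuming that they are orthogonal.

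**Lemma 2.** *There is a constant $\mu_0>0$ with the following property for small $\varepsilon$. Consider a cell that starts at $t_0$, and put $\Omega_0=\Omega(t_0)$. If $\mu\le\mu_0$ on the cell, then throughout it $|\Delta\Omega|\le C\varepsilon^5$ and*

$$
|\Delta g_k|+\varepsilon^{-5}\Big|\frac d{dt}\big(e^{ik\Omega_0(t-t_0)}\Delta g_k\big)\Big|\le C\mu \tag{8}
$$

*for every $k$. If both polarizations are observed, the same holds for $h_k$.*

*Proof.* Put $\tau=\varepsilon^5(t-t_0)$. Up to terms of size $\varepsilon$, each signal consists of its harmonics $k=\pm2$. Each of these is a constant-frequency carrier times a function with bounded $\tau$ derivative. If $|\Delta\Omega(t_0)|\ge L\varepsilon^5$, integration by parts bounds the overlap of the two signals by $C(L^{-1}+\varepsilon)$. For large $L$ this forces $\mu>\mu_0$. Since $\Omega$ changes by at most $C\varepsilon^6$ across a cell, the first claim follows.

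Now describe each binary by $w=\varepsilon^{-5}(\Omega-\Omega_0)$, its spins, $\boldsymbol\ell$, and $e^{i\Omega_0(t-t_0)}(\mathbf n+i\boldsymbol\lambda)$. The initial values are bounded. In the time $\tau$, Eqs. (1)–(3) are analytic in these variables, in $\Omega_0/\varepsilon^3$, and in $\varepsilon$, including at $\varepsilon=0$. For this purpose the finitely many quantities $\varepsilon\ln^j\varepsilon$ are treated as independent bounded parameters.

The functions $F_k=e^{ik\Omega_0(t-t_0)}\Delta g_k$ thus belong to one compact analytic family. Lemma 1 gives $\|F_k\|_{C^1}\le C\|F_k\|_{L^2}$ in the variable $\tau$, uniformly in $\varepsilon$.

Distinct carriers differ in $\tau$-frequency by at least $\varepsilon^{-2}/C$. Integration by parts therefore bounds each cross term in $\mu^2$ by $C\varepsilon^2\|F_j\|_{L^2}\|F_k\|_{L^2}$. For small $\varepsilon$ it follows that $\sum_k\|F_k\|_{L^2}^2\le C\mu^2$, which gives Eq. (8). ∎

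## VI. RESULTS

### A. Undetectable violations of the cosmic censorship conjecture

We begin with amplitudes that contain no spin terms.

**Theorem 1.**

*(a) With the reference phasing and any spin-independent amplitude, $\chi_*(\rho)\ge\sqrt{13/6}$ for every $\rho$.*

*(b) With the reference phasing, the Newtonian amplitude and both polarizations, $\chi_*(\rho)\to\sqrt{13/6}$ as $\rho\to\infty$.*

*(c) With a general phasing and any spin-independent amplitude, $\chi_*(\rho)-1\ge\rho^{-1/2}/C$ for large $\rho$.*

*Proof of (a) and (c).* Take equal masses and

$$
\boldsymbol\chi_{1,2}=(\xi\pm b)\boldsymbol\ell\pm\mathbf r,\qquad \mathbf r\perp\boldsymbol\ell . \tag{9}
$$

By Eqs. (1) and (2), $\boldsymbol\ell$, $\xi$, $b$ and $r=|\mathbf r|$ are constant. The vector $\mathbf r$ rotates about $\boldsymbol\ell$ at a rate that does not depend on $b$ or $r$.

All spin-orbit terms depend only on $\xi$, and Eq. (4) gives $\sigma=5\xi^2+(6b^2+7r^2)/96$. Binaries with the same $\xi$ and the same $6b^2+7r^2$ therefore have identical orbits and identical signals.

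Choose $\xi=\sqrt{6/13}$ and $6b^2+7r^2=49/13$. Along this curve

$$
|\boldsymbol\chi_1|^2=1+2\xi b+b^2/7 . \tag{10}
$$

The point $b=0$ obeys the Kerr bound. The end point $r=0$, $b=7/\sqrt{78}$ has aligned spins $\chi_1=\sqrt{13/6}$ and $\chi_2=-1/\sqrt{78}$. This proves (a).

For (c), take $\xi=1$ and $r=0$. Exchange symmetry makes $T$ even in $b$. A violation of size $b$ thus changes the signal by at most $Cb^2$.

*Proof of (b).* By compactness, it suffices to show that a binary with exactly the signal of a member of $\mathcal K$ has $\chi_{\max}\le\sqrt{13/6}$.

If two signals agree on $I_0$, they agree at all earlier times. Lemma 2 then shows that $h_2$ and $h_{-2}$ agree separately. By Eq. (5), the inclinations agree, while $\psi$ and $\Phi$ differ by constants. After a rotation about the line of sight, the binaries share $\boldsymbol\ell(t)$ and $\Omega(t)$.

Compare the two expressions for $\dot\Omega$ as $\Omega\to0$. The first two orders fix $\eta M^{5/3}$ and $t_2\eta^{-2/5}$. The latter is strictly decreasing on $(0,1/4]$, so the masses agree after relabeling. Hence $v$ and $T$ agree, and $|\Delta\beta|\le Cv$.

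Represent the in-plane parts of the $\mathbf a_i$ by complex numbers $z=(z_1,z_2)$, in a basis parallel transported along the common $\boldsymbol\ell(t)$. With $\partial=Mv^{-5}d/dt$, Eqs. (1) and (2) become

$$
\partial\boldsymbol\ell=-\tfrac i4vy,\qquad y=(7+\delta-6vb_+)z_1+(7-\delta-6vb_+)z_2,
$$

$$
\partial z=i\mathsf Rz,\qquad \mathsf R=\begin{pmatrix}\omega_1+vB_1&\frac32vb_1\\ \frac32vb_2&\omega_2+vB_2\end{pmatrix}+O(v^2).
$$

Here $B_1=2X_1b_1-X_2b_2$ and $B_2=2X_2b_2-X_1b_1$. Also $\partial b_i=O(v)$ and $\partial v=O(v^4)$. The two binaries share $y$. There are three cases.

*Unequal masses, $z\ne0$.* Since $\omega_1\neq\omega_2$, the pair $(y,\partial y)$ determines $z$ at leading order, and $|\Delta z|\le Cv|z|$. By the Cayley–Hamilton theorem, both binaries satisfy

$$
\big|\partial^2y-i(\mathrm{tr}\,\mathsf R)\,\partial y-(\det\mathsf R)\,y\big|\le Cv^2|z| .
$$

Subtracting and dividing by $v(\omega_1-\omega_2)$ gives

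$$
\big|(7+\delta)z_1\Delta B_1-(7-\delta)z_2\Delta B_2\big|\le Cv|z| .
$$

After a slow time $\pi/|\omega_1-\omega_2|$, the relative sign of $z_1$ and $z_2$ has reversed, up to errors $Cv|z|$. In that time the $B_i$ change by at most $Cv$. Combining the two relations gives $|z_i\Delta B_i|\le Cv|z|$ for each $i$.

Thus $|\Delta B_i|\le Cv$ for the larger $|z_i|$. The coefficients of $b_1$ and $b_2$ have opposite signs in $B_i$ and equal signs in $\beta$, so $|\Delta b_1|+|\Delta b_2|\le Cv$. Letting $v\to0$ shows that the conserved spin magnitudes agree.

*Unequal masses, $z=0$.* Then $y=0$, so both binaries are aligned. Equality of $T$ gives $\Delta\beta=\Delta\gamma=0$. In Eq. (4), the ratio of the two coefficients is $113/75$ for $\beta$ and exceeds $1.9$ for $\gamma$. Since $\delta\ne0$, the spins agree.

*Equal masses.* Now $\beta=\frac{47}6b_+$ is constant, so $\Delta b_+=0$. Equality of $y$ then gives $\Delta\mathbf a_+=0$. The spin-orbit terms agree, so $\Delta\sigma\to0$ as $v\to0$. If the unprimed binary obeys the Kerr bound, it follows that

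$$
6\,\mathbf a_-'^{\,2}\le7\,\mathbf a_-^2+o(1),\qquad \mathbf a_+^2+\mathbf a_-^2=\tfrac12(\boldsymbol\chi_1^2+\boldsymbol\chi_2^2)\le1 .
$$

The Cauchy–Schwarz inequality gives

$$
|\boldsymbol\chi_i'|\le|\mathbf a_+|+\sqrt{7/6}\,|\mathbf a_-|+o(1)\le\sqrt{13/6}+o(1).
$$

The left side is constant in time, which completes the proof. ∎

The example in (a) can be rescaled by any factor. A binary of black holes in the configuration (9), with spin magnitudes above $\sqrt{6/13}\approx0.68$, can therefore have an exact aligned-spin fit that violates the Kerr bound. In the setting of (b), the last case shows that the spins of this aligned fit are unique up to exchange. An aligned-spin analysis would reject the Kerr bound at large SNR.

### B. Detectable violations of the cosmic censorship conjecture

We now include the spin term in the amplitude. In the weak-field window we use the norm $\mu_J$, which corresponds to white noise. A spectrum bounded between two fixed positive constants changes only $C$.

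**Theorem 2.** *Take a general phasing and a spin-corrected amplitude. For small $\varepsilon$, any two binaries in $\Theta_\varepsilon$ satisfy*

$$
|\Delta\chi_{\max}|\le C\varepsilon^{-\kappa}\mu_J, \tag{11}
$$

*where $\kappa=2$ for two polarizations and $\kappa=3$ for one detector. The constant is independent of $\varepsilon$, of the mass ratio within $\Theta_\varepsilon$, and of the spin directions. With the reference phasing and two polarizations, the bound is sharp:*

$$
\chi_*-1\asymp\frac1{\rho\,\varepsilon^2}\qquad\text{for }\rho\varepsilon^2\ge1 . \tag{12}
$$

*Proof.* At each time, use the symmetries of Sec. III to arrange $|\Delta\Phi|,|\Delta\psi|\le\pi/2$. For one detector, also arrange that the two values of $c$ have the same sign. Define the bounded function

$$
E(t)=|\Delta M|+|\Delta\delta|+\varepsilon^7|\Delta\tilde\Lambda|+|\Delta\ln v|+|\Delta\ln A|+|\Delta\iota|+|\Delta\psi|+|\Delta\Phi|+|\Delta\mathbf a_1|+|\Delta\mathbf a_2| .
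$$

Put $\nu(t)=\varepsilon^{-\kappa-1}\mu(t)$ and $U=E+\nu$, and let $\langle\cdot\rangle$ denote the mean over $J$. We write

$$
Q\lesssim\varepsilon^j\quad\text{for}\quad |Q(t)|\le C\varepsilon^j\big[U(t)+\langle U\rangle\big].
$$

The difference of any $O(v^j)$ term is then $\lesssim\varepsilon^j$.

We will show that $E\lesssim\varepsilon$. Averaging over $J$ and absorbing the term $C\varepsilon\langle E\rangle$ then gives

$$
\langle E\rangle\le C\varepsilon\langle\nu\rangle\le C\varepsilon^{-\kappa}\mu_J . \tag{13}
$$

This implies Eq. (11), because the spin magnitudes are constant.

Fix a small $c_0>0$. We may assume $\langle\nu\rangle\le c_0/(4\varepsilon)$, since otherwise Eq. (13) is trivial. Call a time *good* if $\nu(t)\le c_0/\varepsilon$. At other times $E\lesssim\varepsilon$ is trivial. At good times $\mu\le c_0\varepsilon^2$, so Lemma 2 applies, and $|\Delta g_4|$ is a small fraction of $|g_4|$. Estimates below refer to good times unless stated otherwise.

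*Step 1: the harmonics.* For one detector, Eq. (8) gives $\Delta\ln g_2,\Delta\ln g_4\lesssim\varepsilon^2$, with time derivatives $\lesssim\varepsilon^7$. By Eq. (6),

$$
\Delta\Phi,\quad\Delta\ln(AP),\quad\Delta\ln\big[(1-3\eta)v^2s^2\big]\ \lesssim\varepsilon^2,\qquad\text{with time derivatives}\lesssim\varepsilon^7 . \tag{14}
$$

For two polarizations we use $\ln h_{\pm2}$ and Eq. (5) instead, and obtain

$$
\Delta\Phi,\quad\Delta\ln A,\quad\Delta\iota,\quad\Delta\psi\ \lesssim\varepsilon^2,\qquad\text{with time derivatives}\lesssim\varepsilon^7 . \tag{15}
$$

Equation (5) alone would also allow $|\Delta\Phi|\approx|\Delta\psi|\approx\pi/2$. That branch reverses the sign of $g_4/g_2$ and is excluded at good times.

In both cases we now control $\Phi$ and $AP$. Multiply $g_k$ by $e^{ik\Phi}/(AP)$ for $k=1,3$. These harmonics have size at most $C\varepsilon$, and $\mu\lesssim\varepsilon^3$. Hence

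$$
\Delta(\delta\, vs)\lesssim\varepsilon^3,\qquad\Delta W\lesssim\varepsilon^3,\qquad\Delta\dot W\lesssim\varepsilon^8,\qquad W=\frac{\delta\, vf+v^2\mathcal L\mathbf a_-}P . \tag{16}
$$

*Step 2: the chirp.* Since $\Omega=\dot\Phi+O(v^6)$, we have $\Delta\ln\Omega\lesssim\varepsilon^3$. At times that are not good we still have $\Delta\ln\Omega\lesssim\varepsilon^2$. This follows from the first claim of Lemma 2 if $\mu\le\mu_0$, and it is trivial if $\mu>\mu_0$.

With $u=\Omega^{1/3}$, Eq. (3) reads

$$
-\frac5{256}\frac d{dt}u^{-8}=K_0+K_2u^2+K_3u^3+K_{10}u^{10}-\tfrac{19}{12}K_0\,\delta\, b_-v^3+O(v^4). \tag{17}
$$

The four coefficients are constants of the motion:

$$
K_0=\eta M^{5/3},\quad K_2=-K_0t_2M^{2/3},\quad K_3=K_0M\big(4\pi-\tfrac{47}6b_+\big),\quad K_{10}=156K_0M^{10/3}\tilde\Lambda .
$$

Subtract the two copies of Eq. (17). Using the same $u$ in both right-hand sides costs an error $\lesssim\varepsilon^4$.

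On at least half of $J$ we have $U\le2\langle U\rangle$, and all such times are good. Choose five of them, separated by at least $|J|/10$, and integrate over the four intervals between them.

This gives four linear equations for the quantities $\varepsilon^j\Delta K_j$, with matrix entries $\varepsilon^8\int(u/\varepsilon)^jdt$ for $j=0,2,3,10$. The determinant is an integral of positive generalized Vandermonde determinants. It is bounded below because $\dot u\asymp\varepsilon^9$. Therefore

$$
\sum_j\varepsilon^j|\Delta K_j|\le C\Big[\max|\Delta\ln\Omega|+\big\langle|\Delta(K_0\,\delta\, b_-v^3)|\big\rangle+\varepsilon^4\langle U\rangle\Big], \tag{18}
$$

where the maximum is over the five times. In particular, $\Delta K_0\lesssim\varepsilon^3$.

*Step 3: masses and orientation.* For one detector, divide $\delta\, vs$ by $[(1-3\eta)v^2s^2]^{1/2}$ to obtain $2\delta/\sqrt{1+3\delta^2}$. For two polarizations, divide it by $sK_0^{1/5}u$ to obtain $\delta\,\eta^{-1/5}$. Both functions of $\delta$ have positive derivative, including at $\delta=0$. Thus $\Delta\delta\lesssim\varepsilon^2$. The estimates for $K_0$ and $\Omega$ then give $\Delta M,\Delta\ln v\lesssim\varepsilon^2$.

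For one detector, Eq. (14) now controls $s$, and hence $\iota$. It controls $\psi$ because $2\psi\mapsto\arg P$ is a diffeomorphism of the circle, with

$$
\frac{\partial\arg P}{\partial\psi}=-\frac{4c(1+c^2)}{|P|^2}\ne0 .
$$

It then controls $A$. The derivative $\frac d{dt}\ln(v^2s^2)=2\dot\iota\cot\iota+O(v^8)$ controls $\dot\iota$, and the derivative of $\arg P$ controls $\dot\psi$. So Eq. (15) holds in both cases. Using $\Omega=\dot\Phi+c\dot\psi$, we obtain

$$
\Delta\dot{\boldsymbol\ell}\lesssim\varepsilon^7,\qquad\Delta\ln\Omega\lesssim\varepsilon^4 . \tag{19}
$$

*Step 4: five spin components.* Put $\mathbf p_i=\boldsymbol\ell\times\mathbf a_i$. Equations (1) and (2) give

$$
M\dot{\boldsymbol\ell}=-\frac{v^6}\eta(X_1\omega_1\mathbf p_1+X_2\omega_2\mathbf p_2)+O(v^7),
$$

$$
\dot W=\delta\, v\,\frac d{dt}\frac fP+\frac{v^7}{MP}\,\mathcal L(\omega_1\mathbf p_1-\omega_2\mathbf p_2)+O(v^8).
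$$

By Step 3, the difference of the first term of $\dot W$ is $\lesssim\varepsilon^8$. The map $\mathcal L$ is injective on the orbital plane, because that plane does not contain the line of sight. Equations (16) and (19) therefore give

$$
\Delta(X_1\omega_1\mathbf p_1+X_2\omega_2\mathbf p_2)\lesssim\varepsilon,\qquad\Delta(\omega_1\mathbf p_1-\omega_2\mathbf p_2)\lesssim\varepsilon .
$$

The determinant of this system is $-\omega_1\omega_2$, which stays away from zero at equal masses. Hence $\Delta\mathbf p_i\lesssim\varepsilon$.

The estimate for $\Delta W$ gives $\mathcal L\,\Delta\mathbf a_-\lesssim\varepsilon$. Since $s\neq0$, we have $\mathcal L\boldsymbol\ell\ne0$, and so $\Delta b_-\lesssim\varepsilon$.

*Step 5: the last spin component and the tide.* We now have $\Delta(K_0\,\delta\, b_-v^3)\lesssim\varepsilon^4$ at good times, and trivially at other times. Together with Eq. (19), this bounds the right side of Eq. (18) by $C\varepsilon^4\langle U\rangle$. The coefficients $K_3$ and $K_{10}$ give $\Delta b_+\lesssim\varepsilon$ and $\varepsilon^7\Delta\tilde\Lambda\lesssim\varepsilon$. Every term of $E$ is now $\lesssim\varepsilon$, which proves Eqs. (13) and (11).

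*Sharpness.* Move from $b=0$ to a small $b>0$ along the curve of Eq. (10). The orbit is unchanged, and the spin vectors change by at most $Cb$ at all times. Spins enter the amplitude at relative order $v^2$, so $\mu_J\le C\varepsilon^2b$. On the other hand, $\chi_{\max}-1\asymp b$. This gives the lower bound in Eq. (12). ∎

Analyticity transfers this result to any observing window, including one where $v$ is not small.

**Theorem 3.** *Take a general phasing, a spin-corrected amplitude and a single detector, with any window and noise spectrum allowed in Sec. IV. For all $\theta,\theta'\in\Theta$,*

$$
\mathrm{dist}(\theta,\theta')\le C\,\|H(\theta)-H(\theta')\|, \tag{20}
$$

*where the distance is taken in all 14 parameters, modulo the symmetries of Sec. III. Consequently $\chi_*-1\asymp1/\rho$ for large $\rho$, and the Fisher matrix is nonsingular at every admissible binary.*

*Proof.* Fix $\varepsilon$ small enough for Theorem 2, and take $J=[-2\varepsilon^{-8},-\varepsilon^{-8}]$. Apply Lemma 1 to $\Delta H$, with parameters in $\Theta\times\Theta$, on an interval containing $J$ and $I_0$. This gives $\mu_J\le C\|\Delta H\|$.

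By Eq. (13), the two states differ by at most $C\|\Delta H\|$ at some time in $J$. Evolution over a bounded time is Lipschitz, which proves Eq. (20) and the upper bound on $\chi_*-1$. The lower bound follows from the smoothness of $H$.

The finitely many symmetric copies of a binary are distinct points. Applying Eq. (20) on a small ball therefore shows that the derivative of $H$ is injective. ∎

Theorem 3 also justifies a formula for the optimal constant at a given binary. Suppose that $|\boldsymbol\chi_1|=|\boldsymbol\chi_2|=1+x$ near an interior point of $\Theta$, with $x$ of order $1/\rho$. By Eq. (20), the best fit in $\mathcal K$ lies within $C/\rho$ of this binary, up to symmetry.

We may therefore linearize $H$ and replace $\mathcal K$ by its tangent cone, as in Chernoff's boundary theory [16]. The distance to this cone is the largest distance to a half-space containing it. The $1\sigma$ threshold is thus

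$$
x=\frac{1+o(1)}\rho\,\min_{0\le w\le1}\mathrm{rms}\big[w|\boldsymbol\chi_1|+(1-w)|\boldsymbol\chi_2|\big], \tag{21}
$$

where the rms error comes from the full Fisher matrix at $\rho=1$. The criterion of Ref. [1] corresponds to the single choice $w=\frac12$.

### C. Detectable deviations from the no-hair theorem

Equation (20) includes $\tilde\Lambda$. Together with the smoothness of $H$, it gives

$$
\tilde\Lambda_*\asymp1/\rho .
$$

This holds with all six spin components unknown, whereas Ref. [1] set them to zero. Spins cannot exactly imitate a tide, and a tide cannot exactly imitate an excess spin.

A body with hair need not have Kerr multipole moments. The test of the Kerr bound survives this freedom.

**Theorem 4.** *In the setting of Theorem 3, add finitely many unknown structure parameters with compact ranges. These include $q_1$ and $q_2$. The others may enter analytically into the terms of $T$ from order $v^4$ onward and into the remainders of Eq. (6), respecting the symmetries of Sec. III. Then there is a $\zeta>0$ such that $\chi_*-1\le C\rho^{-\zeta}$.*

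*Proof.* Suppose first that two signals coincide, so that $\nu=0$ on every early interval $J$. Add the differences of the structure parameters to $E$. It remains bounded, so $Q\lesssim\varepsilon^j$ implies $|Q|\le C\varepsilon^j$.

In Steps 1–4, the Kerr values $q_i=1$ were needed only for the constancy of $b_+$. If we treat $K_3u^3$ as an $O(v^3)$ error, Step 2 still gives $\Delta K_0\lesssim\varepsilon^3$. Steps 1, 3 and 4 are unchanged. Letting $\varepsilon\to0$ shows that the masses agree, so $\Delta K_0=\Delta K_2=0$.

Integrate the difference of Eq. (17) over $J$, using Eq. (19) and $|\Delta b_-|\le C\varepsilon$. The result is $|\langle u^3\Delta b_+\rangle|\le C\varepsilon^4$. Hence $|\Delta b_+|\le C\varepsilon$ at some time in $J$. At that time all spin components agree within $C\varepsilon$. Since $\varepsilon$ is arbitrary, the conserved magnitudes agree up to exchange.

The analytic functions $\Delta(\boldsymbol\chi_1^2+\boldsymbol\chi_2^2)$ and $\Delta(\boldsymbol\chi_1^2\boldsymbol\chi_2^2)$ therefore vanish on the zero set of the analytic function $\|\Delta H\|^2$. By the Łojasiewicz inequality [15], they are bounded on compact sets by a constant times a positive power of $\|\Delta H\|$. The roots of a monic quadratic are Hölder continuous in its coefficients, so $|\Delta\chi_{\max}|\le C\|\Delta H\|^\zeta$. ∎

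## VII. DISCUSSION

Table I collects the results. Wade *et al.* found that the spin term in the amplitude improves the threshold by a numerical factor for one aligned binary. Over the full precessing parameter space it does more. With their phasing, it decides whether the threshold tends to zero at all. With any general phasing, it changes the power of the SNR.

**TABLE I.** Worst-case detection thresholds for arbitrary spin directions.

| Amplitude | Model and data | $\chi_*-1$ |
|---|---|---|
| Newtonian | Reference phasing, two polarizations | $\to\sqrt{13/6}-1\approx0.47$ |
| Spin-independent | General phasing | $\ge\rho^{-1/2}/C$ |
| Spin-corrected | General phasing, one detector | $\asymp1/\rho$ |
| Spin-corrected | Reference phasing, two polarizations, long weak-field window | $\asymp1/(\rho v^2)$ |
| Spin-corrected | Unknown multipole moments, one detector | $\le C\rho^{-\zeta}$ |

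The upper bounds apply to either body and to any spin direction. By comparison, the criterion $(\chi_1+\chi_2)/2>1$ of Ref. [1] cannot flag $\chi_2\le2$ at any SNR when the companion does not spin.

The results have four limitations.

1. We have not evaluated the constants $C$ or the exponent $\zeta$, and the constants may be large. We therefore give no new number at SNR 10 to set beside the value 1.16, which also refers to one aligned configuration and not to the worst case. Equation (21) supplies the optimal large-SNR value for a chosen binary and noise curve.
2. The theorems concern quasicircular pN models of any fixed order, with the precession equations (1) and (2). They do not bound the truncation error of those models.
3. The constant $\sqrt{13/6}$ and the lower bound in Eq. (12) use the reference phasing, whose spin-spin terms stop at 2.0 pN order. Higher spin-spin terms may lift that degeneracy. Theorem 1(c), Eq. (11), and Theorems 3 and 4 remain valid when such terms are included.
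4. Orbits that are face-on or edge-on in the distant past are excluded, and the constants may grow near those orientations.

## VIII. CONCLUSIONS

We have extended inspiral tests of the Kerr bound and of vanishing tidal deformability from local, aligned-spin estimates to global statements about precessing binaries.

With the phasing of Wade *et al.* and no spin terms in the amplitude, spins as large as $\sqrt{13/6}$ can be exactly hidden. The same degeneracy lets lawful black holes appear to violate the Kerr bound in an aligned-spin analysis.

With the 1.0 pN spin term, a single detector determines all 14 parameters up to discrete symmetries, including at equal masses. Both violations are then detectable at the optimal rate $1/\rho$, with a false-alarm probability that is controlled at every SNR.
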